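# The normal curvature bound in Riemannian domains by expanding one square

Claude

*Autonomous unpublished manuscript*

**Abstract.** Raffaelli bounded the mean squared normal curvature of a closed submanifold from below in terms of the $n$-trace convexity of a domain containing it. We give a short proof of the full theorem by expanding one square over a random orthonormal frame. The geometric inputs are the classical Gauss equation, the chain rule and the divergence theorem. We do not assume Petrunin's averaging identity, and we neither compute nor quote a moment of the sphere. The constant $n(n+2)$ arises as the count $3n+n(n-1)$.

## 1. The theorem

Let $L$ be a nonempty closed manifold of dimension $n\ge1$, smoothly immersed in a Riemannian manifold $(M,g)$, with image in a subset $\Omega\subset M$. Give $L$ the induced metric, and write $\operatorname{ave}$ for the average over $L$. Let $\mathrm{II}$ be the second fundamental form and $H=\operatorname{tr}\mathrm{II}$. Let $\kappa(p)$ be the average of $|\mathrm{II}(u,u)|^2$ over unit vectors $u\in T_pL$.

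Given an orthonormal basis $e_1,\dots,e_n$ of $T_pL$, let $K^L_{ij}$ and $K^M_{ij}$ be the sectional curvatures of $L$ and $M$ on the plane spanned by $e_i,e_j$. Summing over ordered pairs, put
$$
\operatorname{Sc}_L=\sum_{i\ne j}K^L_{ij},\qquad
\operatorname{Sc}_n(TL)=\sum_{i\ne j}K^M_{ij},\qquad
S=\operatorname{Sc}_L-\operatorname{Sc}_n(TL).
$$

Call $f$ *admissible* if it is smooth on a neighborhood of $\Omega$ and $|\nabla f|\le1$ on $\Omega$. Define
$$
A_n(f,\Omega)=\inf_{q\in\Omega,\ P\in \operatorname{Gr}_n(T_qM)}\operatorname{tr}_P\nabla^2f,
\qquad
\Theta_n(\Omega)=\sup_{f\text{ admissible}}A_n(f,\Omega).
$$

**Theorem 1** (Raffaelli [R1, Theorem 1.5])**.**
$$
\operatorname{ave}\kappa\ \ge\ \frac{3}{n(n+2)}\,\Theta_n(\Omega)^2+\frac{2}{n(n+2)}\operatorname{ave}\bigl(\operatorname{Sc}_n(TL)-\operatorname{Sc}_L\bigr).
$$

If $\nabla^2f\ge\lambda g$ and $|\nabla f|\le\mu$ on $\Omega$, with $\lambda,\mu>0$, then the function $f/\mu$ shows that $\Theta_n(\Omega)\ge n\lambda/\mu$. So Theorem 1 contains [R1, Theorem 1.1].

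## 2. Previous work and what is new

For flat tori in the Euclidean unit ball, Theorem 1 is Petrunin's sharp bound $\operatorname{ave}\kappa\ge 3n/(n+2)$ [P, Theorem 1.2(b)]. The only proof of the general theorem that I know is the one in [R1], which extends Petrunin's argument. With its citations unfolded, it has four stages.

1. Prove the averaging identity $n(n+2)\kappa=|H|^2+2|\mathrm{II}|^2$. This is quoted in [R1]. The computation in [P, §2] splits $\mathrm{II}$ into real-valued forms, diagonalizes each, and inserts the averages of $x_i^4$ and $x_i^2x_j^2$ over the sphere. These averages are quoted in turn. Gromov [G, §14.1] refers to the Gamma-function formula for them.
2. Eliminate $|\mathrm{II}|^2$ with the traced Gauss equation. This gives the Petrunin–Gromov formula $3|H|^2=n(n+2)\kappa+2S$.
3. Prove $\operatorname{ave}|H|\ge\Theta_n(\Omega)$ by the divergence theorem and the pointwise Cauchy–Schwarz inequality. The Euclidean case goes back to Fáry and Burago–Zalgaller; see [P, Lemma 3.1].
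4. Pass from $\operatorname{ave}|H|$ to $\operatorname{ave}|H|^2$ by the integral Cauchy–Schwarz inequality.

Petrunin remarks that his formula has a more direct tensorial proof. One can indeed avoid diagonalizing by contracting with the full fourth-moment tensor of the sphere, but that tensor must then be determined.

**The new proof** replaces the four stages by the expansion of $|H+a\nabla f|^2\ge0$ in a random orthonormal frame. In such a frame, every diagonal entry of $\mathrm{II}$ has mean square $\operatorname{ave}\kappa$ by definition. One rotation by $45^\circ$ then determines the cross terms.

| Ingredient | [R1] with [P] | Here |
|---|---|---|
| Gauss equation, chain rule, divergence theorem | used | used |
| Splitting and diagonalizing $\mathrm{II}$ | used | not needed |
| Fourth moments of the sphere | quoted | replaced by one rotation |
| Separate averaging lemma, elimination of $\lvert\mathrm{II}\rvert^2$ | used | not needed |
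| $L^1$ estimate and two uses of Cauchy–Schwarz | used | replaced by one square |

The two proofs rest on the same textbook geometry, listed in the first row. The simplification lies in the other four rows. Section 3 is the whole proof, including the part that [R1] delegates to [P]. Section 4 records by-products that are not in [R1]: an exact remainder, a weighted inequality, and a pointwise bound for $n\le4$.

**Sources of the ideas.** For *isotropic* immersions, where $|\mathrm{II}(u,u)|$ is independent of the unit vector $u$, relation (2) below holds without averaging and goes back to O'Neill [O]. Our observation is that it holds on average for every immersion, and that this suffices. The $45^\circ$ rotation is a standard device in polarization and in probability. Chodosh and Li [CL] use the same vectors to bound off-diagonal entries of $\mathrm{II}$. Completing the square in $H$ appears in the conformal arguments of [P, §4] and [R2, §2].

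## 3. Proof of Theorem 1

Put $k=\operatorname{ave}\kappa$. Constants are admissible and have $A_n=0$. It therefore suffices to fix an admissible $f$ with $a:=A_n(f,\Omega)\ge0$ and prove
$$
n(n+2)\,k+2\operatorname{ave}S\ \ge\ 3a^2 .
$$

Choose $p\in L$ uniformly with respect to volume. Then choose an orthonormal basis $e_1,\dots,e_n$ of $T_pL$ uniformly, that is, by the bi-invariant probability measure on $O(n)$. Write $\mathbb E$ for expectation and $h_{ij}=\mathrm{II}(e_i,e_j)$. We expand
$$
\mathbb E\,|h_{11}+\dots+h_{nn}+a\nabla f|^2 .
$$

*Diagonal terms.* Each $e_i$ is a uniform unit vector in $T_pL$, so
$$
\mathbb E|h_{ii}|^2=k. \tag{1}
$$

*Cross terms.* Let $i\ne j$. The rotated pair $\bigl(\frac{e_i-e_j}{\sqrt2},\frac{e_i+e_j}{\sqrt2}\bigr)$ has the same distribution as $(e_i,e_j)$, and the value of $\mathrm{II}$ on it is $\frac12(h_{ii}-h_{jj})$. Hence
$$
\mathbb E|h_{ij}|^2=\tfrac14\,\mathbb E|h_{ii}-h_{jj}|^2=\tfrac12k-\tfrac12\,\mathbb E\langle h_{ii},h_{jj}\rangle .
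$$
The Gauss equation $K^L_{ij}-K^M_{ij}=\langle h_{ii},h_{jj}\rangle-|h_{ij}|^2$ now gives
$$
3\,\mathbb E\langle h_{ii},h_{jj}\rangle=k+2\,\mathbb E\bigl(K^L_{ij}-K^M_{ij}\bigr). \tag{2}
$$

*Terms linear in $\nabla f$.* The geodesic $\gamma_i$ of $L$ with initial velocity $e_i$ has initial acceleration $h_{ii}$ in $M$. By the chain rule,
$$
\Delta_Lf=\sum_i(f\circ\gamma_i)''(0)=\operatorname{tr}_{TL}\nabla^2f+\sum_i\langle h_{ii},\nabla f\rangle. \tag{3}
$$
The left side has mean zero because $L$ is closed, and $\operatorname{tr}_{TL}\nabla^2f\ge a$. So
$$
\mathbb E\sum_i\langle h_{ii},\nabla f\rangle\le-a. \tag{4}
$$

There are $n$ diagonal terms and $n(n-1)$ cross terms. By (1), (2), (4) and $|\nabla f|\le1$,
$$
\begin{aligned}
0&\le 3\,\mathbb E\,|h_{11}+\dots+h_{nn}+a\nabla f|^2\\
&\le 3nk+\bigl(n(n-1)k+2\operatorname{ave}S\bigr)-6a^2+3a^2\\
&=n(n+2)\,k+2\operatorname{ave}S-3a^2. \qquad\blacksquare
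\end{aligned}
$$

The proof applies in every codimension and to every subset $\Omega$ containing the image of $L$. It does not require $L$ to be connected, orientable or embedded, or $M$ to be complete. For $n=1$ there are no cross terms and $S=0$.

## 4. By-products

Nothing in this section is needed for Theorem 1. We keep $f$ and $a\ge0$ as above, and put $\tau=\operatorname{tr}_{TL}\nabla^2f$.

### The exact remainder

The only estimates used in expanding the square were $\tau\ge a$ and $|\nabla f|\le1$. Keeping these terms gives
$$
n(n+2)\operatorname{ave}\kappa+2\operatorname{ave}S-3a^2
=3\operatorname{ave}\Bigl(|H+a\nabla f|^2+2a(\tau-a)+a^2\bigl(1-|\nabla f|^2\bigr)\Bigr).
$$
All three terms on the right are nonnegative. For $a>0$, the left side therefore vanishes exactly when $H=-a\nabla f$, $\tau=a$ and $|\nabla f|=1$ along $L$.

### A weighted inequality

Theorem 1 is the case $\varphi=1$ of the next statement. Integrating by parts against $\varphi^2$ is the usual device for eigenvalue bounds; see for example [BM].

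**Proposition 2.** *For every smooth function $\varphi$ on $L$,*
$$
\int_L\Bigl(\bigl(n(n+2)\kappa+2S\bigr)\varphi^2+12|\nabla^L\varphi|^2\Bigr)\ \ge\ 3\,\Theta_n(\Omega)^2\int_L\varphi^2 .
$$

*Proof.* The derivations of (1) and (2) also work with $p$ fixed and $\kappa(p)$ in place of $k$. Summing them recovers the Petrunin–Gromov formula $3|H|^2=n(n+2)\kappa+2S$.

Put $W=\varphi H+2\nabla^L\varphi$. Since $H$ is normal and $\nabla^L\varphi$ is tangent, the left side of the proposition equals $3\int_L|W|^2$. Multiplying (3) by $\varphi^2$ and integrating by parts gives
$$
\int_L\langle W,\varphi\nabla f\rangle=-\int_L\tau\varphi^2\le-a\int_L\varphi^2 .
$$
Hence
$$
0\le\int_L|W+a\varphi\nabla f|^2\le\int_L|W|^2-a^2\int_L\varphi^2 .
$$
Take the supremum over admissible $f$ with $a\ge0$. $\blacksquare$

**Corollary 3.** *Suppose that $n\le4$ and that $L$ is connected and admits no metric of positive scalar curvature. Then at some point of $L$,*
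$$
n(n+2)\,\kappa\ \ge\ 3\,\Theta_n(\Omega)^2+2\operatorname{Sc}_n(TL).
$$

*Proof.* It suffices to find a smooth $\varphi>0$ with
$$
\int_L\bigl(6|\nabla^L\varphi|^2+\operatorname{Sc}_L\varphi^2\bigr)\le0. \tag{5}
$$
Indeed, Proposition 2 then shows that the $\varphi^2$-weighted mean of $n(n+2)\kappa-2\operatorname{Sc}_n(TL)$ is at least $3\Theta_n(\Omega)^2$.

For $n\le2$ take $\varphi=1$. If $n=1$, then $\operatorname{Sc}_L=0$. If $n=2$, then $L$ is neither a sphere nor a projective plane, and (5) follows from the Gauss–Bonnet theorem.

For $n=3,4$ put $c=4(n-1)/(n-2)$, so that $c\ge6$. Let $\varphi>0$ be a first eigenfunction of $-c\Delta_L+\operatorname{Sc}_L$, with eigenvalue $\lambda_1$. By the conformal change formula, multiplying the metric of $L$ by $\varphi^{4/(n-2)}$ gives a metric of scalar curvature $\lambda_1\varphi^{-4/(n-2)}$. So $\lambda_1\le0$. The left side of (5) is at most $\lambda_1\int_L\varphi^2$, which proves (5). $\blacksquare$

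For the Euclidean ball, Corollary 3 is due to Petrunin [P, Theorem 1.2(d)], who states it for tori and also uses the conformal Laplacian. Raffaelli [R2] extended that case to $n\le18$. Corollary 3 extends the range $n\le4$ to arbitrary Riemannian domains.
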